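# Exact edge statistics from sampling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{ind}_r(k,\ell)$ be the largest possible proportion of $k$-vertex sets spanning exactly $\ell$ edges in a large $r$-uniform hypergraph. Work on the edge-statistics conjecture has shown that for fixed $\ell\ge1$ and $k\to\infty$ this proportion is at most $1/\mathrm e+o(1)$, and that it decays like a power of $\ell$. We find the exact form of the decay, by treating the sample, with its isolated vertices removed, as one moment in a growing process. Our first main result is that, for every $r$ and all sufficiently large $m$, the limit of $\operatorname{ind}_r(k,\ell)$ is at most $m^m\mathrm e^{-m}/m!$ whenever $\ell>\binom{m-1}r$, with equality at $\ell=\binom mr$. Our second is a version for graphs with no largeness assumption. It includes the list of all $\ell$ for which equality holds and a classification of the extremal sampling limits.

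*MSC:* 05C35, 60C05, 60G09.
*Keywords:* edge statistics, inducibility, anticoncentration, sampling, graph limits.

## 1. Introduction

How predictable can the number of edges in a random set of vertices be? Alon, Hefetz, Krivelevich and Tyomkyn [1] turned this question into an extremal problem.

**Definition 1.1.** Among $r$-uniform hypergraphs on $n$ vertices, maximize the probability that a uniformly random set of $k$ vertices spans exactly $\ell$ edges. The *edge-inducibility* $\operatorname{ind}_r(k,\ell)$ is the limit of this maximum as $n\to\infty$.

We study the sparse regime, in which $\ell\geq1$ is fixed and $k$ is large. We will see that
$$\lambda_r(\ell)=\lim_{k\to\infty}\operatorname{ind}_r(k,\ell)$$
exists. The natural lower bounds involve the numbers
$$\sigma_m=\frac{m^m}{\mathrm e^m\,m!}=\max_{z\ge0}\Pr(\operatorname{Poi}(z)=m).$$
A sparse random hypergraph makes the number of sampled edges Poisson, which gives $\lambda_r(\ell)\ge\sigma_\ell$. A clique on an $m/k$ fraction of the vertices makes the number of sampled clique vertices Poisson, which gives $\lambda_r\big(\binom mr\big)\ge\sigma_m$. The known upper bounds match the clique only up to a constant factor. The problem we settle is whether the clique is exactly optimal.

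Our first main result (Theorem 6.3) says that it is. For every $r\geq 2$ and all $m\ge m_0(r)$,
$$\max_{\ell>\binom{m-1}{r}}\lambda_r(\ell)=\lambda_r\left(\binom mr\right)=\sigma_m. \tag{1.1}$$
Consequently,
$$\limsup_{\ell\to\infty}\ell^{1/(2r)}\lambda_r(\ell)=(2\pi)^{-1/2}(r!)^{-1/(2r)}. \tag{1.2}$$
For large $r$, some lower bound on $m$ beyond $m>r$ is necessary (Remark 6.4).

Our second main result (Theorem 5.4) treats every $\ell$ when $r=2$. Put
$$m(\ell)=\min\Big\{\ell,\ \min\big\{n:\tbinom n2\ge\ell\big\}\Big\}.$$
Then $\lambda_2(\ell)\le\sigma_{m(\ell)}$, and equality holds if and only if $\ell\le4$ or $\ell$ is a triangular number. For instance,
$$\lambda_2(3)=\frac{9}{2\mathrm e^3},\qquad \lambda_2(4)=\lambda_2(6)=\frac{32}{3\mathrm e^4},\qquad \lambda_2(10)=\frac{625}{24\mathrm e^5}.$$
In the equality cases with $\ell\ge2$, the only extremal sampling limits are those coming from the two constructions above. For the other values of $\ell$, beginning with $\ell=5$, we express $\lambda_2(\ell)$ as a maximum over graphexes (Theorem 3.4) but do not evaluate it.

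### 1.1. Edge statistics

The conjecture of [1] was that $\operatorname{ind}_2(k,\ell)\le1/\mathrm e+o(1)$ for $0<\ell<\binom k2$. It was proved in the combined work of Kwan, Sudakov and Tran [9], Fox and Sauermann [5], and Martinsson, Mousset, Noever and Trujić [12]. Jain, Kwan, Mubayi and Tran [7] proved it for hypergraphs. In particular, $\lambda_r(1)=1/\mathrm e$.

The closest predecessors of our results are [5] and [6]. Fox and Sauermann [5] obtained a bound of order $\ell^{-1/4}$ for graphs in the sparse regime, and of order $\ell^{-1/(2r)}$ for hypergraphs. Thus (1.2) is the sharp asymptotic constant for their bounds. Grebennikov and Kwan [6] extended the range of the graph bound, and found exact limits at $\ell=a(k-a)$ and $\ell=a(k-a)+\binom a2$. For fixed $\ell$, their results give $\lambda_2(\ell)\le0.33$ when $\ell\ge2$, by a computer-assisted proof, and $\lambda_2(\ell)\le\sigma_2$ when $\ell\ge60$. Exact values at finite $k$ are known for $\ell=1$ [11] and for some small $k$ [2]. As far as we know, $\lambda_r(\ell)$ had not been determined for any $\ell\ge3$ and $r\ge2$.

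### 1.2. Sampling limits

Our starting point is the theory of sampling convergence of Borgs, Chayes, Cohn and Veitch [3], which builds on the $p$-sampling of Veitch and Roy [13]. Their idea is to sample vertices at a rate that leaves a bounded number of edges, and then to discard the isolated vertices. The laws obtained at the different rates $t$ are linked by subsampling, and together they form the limit object.

This changes our problem in a useful way. We want to bound a probability at time $t=1$, but we now have a whole process $(\Gamma_t)$ to work with. The process crosses the level of $\ell$ edges only once, which bounds an integral over $t$ of the probabilities $\Pr(\Gamma_t=H)$. It remains to show that these probabilities cannot have a narrow peak at $t=1$.

If every new edge needed just one new vertex, the narrowest possible peak would be the Poisson one. Narrower peaks are caused by groups of vertices that create edges only together, such as the two ends of an isolated edge. The central observation is that these groups also cause the process to jump over the level $\ell$, or to reach it with too many vertices. We show that the loss is at least as large as the gain.

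Two ingredients have precedents. The crossing bound is a form of the Margulis–Russo formula, and is related to the antichain arguments of [4, 6] and the vertex-by-vertex exposure of [12]. Anticoncentration in terms of the number of nonisolated vertices, as in our Corollary 4.3, goes back to [5]. The new ingredients are the sharp inequality of Theorem 4.4 and the way its error term is paid for.

### 1.3. Organization

Section 2 fixes notation. Section 3 passes to the sampling limit, and Section 4 proves the basic inequalities for the process. Graphs are treated in Section 5 and hypergraphs in Section 6. The arguments of these last two sections are independent of each other.

## 2. Preliminaries

Fix $r\ge2$. An *$r$-graph* is a finite $r$-uniform hypergraph. Its *core* is the unlabeled $r$-graph that remains when isolated vertices are deleted. We write $e(\cdot)$ for the number of edges and $v(\cdot)$ for the number of nonisolated vertices.

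For a vertex $y$ of a core $F$, let $F\ominus y$ be the core of $F-y$. Let $j(y)\le r$ be the number of vertices, including $y$, that lie in exactly the same edges as $y$.

The sequence $\sigma_m$ is strictly decreasing, and $\sigma_m\sim(2\pi m)^{-1/2}$. The maximum defining $\sigma_m$ is attained only at $z=m$.

### 2.1. Poisson sampling

**Definition 2.1.** A *host* is an $r$-graph with a weight $\mu_x\ge0$ on each vertex $x$. Its vertices are called *types*. A *configuration* is a finite set of points, each having a type. A set of $r$ points is an edge if their types are distinct and form an edge of the host.

Let points of each type $x$ arrive according to independent Poisson processes of rate $\mu_x$. Let $X_t$ be the configuration at time $t$, and let $\Gamma_t$ be its core. For a nonempty core $F$, put
$$p_F(t)=\Pr(\Gamma_t=F),\qquad \nu(F)=\int_0^\infty p_F(t)\,\frac{dt}t.$$
Multiplying all weights by a positive constant does not change $\nu$.

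We use the following standard facts [10]. Coloring the points independently splits $X_t$ into independent Poisson configurations. Given $X_t$, the arrival times are independent and uniform on $[0,t]$. If $X+x$ denotes $X$ with a new point of type $x$, then for bounded $f$,
$$\frac d{dt}\mathbb Ef(X_t)=\sum_x\mu_x\,\mathbb E[f(X_t+x)-f(X_t)]. \tag{2.1}$$
Finally, the Mecke formula states that for nonnegative or bounded $f$,
$$\mathbb E\sum_{\substack{z_1,\dots,z_n\in X_t\\ \text{distinct}}}f\big(z_1,\dots,z_n,X_t\setminus\{z_1,\dots,z_n\}\big)=t^n\sum_{x_1,\dots,x_n}\mu_{x_1}\cdots\mu_{x_n}\,\mathbb Ef(x_1,\dots,x_n,X_t).$$

### 2.2. Graphexes

In this subsection $r=2$. To *$p$-sample* a graph is to keep each vertex independently with probability $p$ and take the core.

**Definition 2.2.** A family $(P_t)_{t>0}$ of laws on cores is *consistent* if $p$-sampling takes $P_t$ to $P_{pt}$, for all $t>0$ and $p\in(0,1)$.

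The laws of $\Gamma_t$ for a host are consistent. Mixtures of consistent families are consistent, and so are their limits in distribution.

A *graphex* is a triple $(I,S,W)$, where $I\ge0$, $S\colon\mathbb R_+\to\mathbb R_+$, and $W\colon\mathbb R_+^2\to[0,1]$ is symmetric. Its graph at time $t$ is built from a Poisson process of rate $t$ on $\mathbb R_+$. Distinct points $x,y$ are joined with probability $W(x,y)$, each point $x$ receives $\operatorname{Poi}(tS(x))$ new leaves, and $\operatorname{Poi}(It^2)$ isolated edges are added, all independently. One then takes the core. The triple must satisfy the integrability conditions of [3, Definition 2.3], which make this core finite. We do not allow loops.

**Theorem 2.3** ([8]; [3, Theorems 2.8 and 7.2]). *Every consistent family is the family of laws generated by some possibly random graphex.*

Theorem 7.2 of [3] also assumes that the graphs are coupled so as to grow without bound. This serves only to make the graphex nonzero, and the proof there gives the statement above.

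Two graphexes will be important. The *clique graphex* $\mathcal C_z=(0,0,1_{[0,z]^2})$ generates the core of a clique on $\operatorname{Poi}(zt)$ vertices. The *matching graphex* $\mathcal M_z=(z,0,0)$ generates a matching with $\operatorname{Poi}(zt^2)$ edges.

## 3. Sampling limits of extremal sequences

From now on we define
$$\lambda_r(\ell)=\sup_{\text{hosts}}\Pr(e(X_1)=\ell),$$
which is positive. We first check that this agrees with the introduction.

**Lemma 3.1.** *For fixed $\ell\ge1$, we have $\operatorname{ind}_r(k,\ell)\to\lambda_r(\ell)$. Moreover, $\operatorname{ind}_r(k,\ell)\le(1+o(1))\lambda_r(\ell)$ whenever $1\le\ell=o(\sqrt k)$.*

*Proof.* Sampling $k$ out of $n$ vertices with and without replacement agree in the limit $n\to\infty$. By taking blow-ups, we see that $\operatorname{ind}_r(k,\ell)$ is the supremum, over hosts of total weight $1$, of the probability that $k$ independent points $z_1,\dots,z_k$ with law $\mu$ span $\ell$ edges.

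Choose $\varepsilon$ with $k^{-1/2}\ll\varepsilon\ll1/\ell$, and let $N\sim\operatorname{Poi}((1-\varepsilon)k)$ be independent of the points. Then $(1-2\varepsilon)k\le N\le k$ with probability $1-o(1)$. Given that $z_1,\dots,z_k$ span $\ell$ edges, the indices of the nonisolated points form an exchangeable set of size at most $r\ell$. With probability $1-o(1)$ they are all at most $(1-2\varepsilon)k$. When both events occur, the Poisson configuration $z_1,\dots,z_N$ has $\ell$ edges. This proves the upper bound.

For the lower bound, fix a host. Add an isolated type that brings the total weight to $k$, and divide all weights by $k$. The numbers of sampled points of the original types converge to independent $\operatorname{Poi}(\mu_x)$ variables. ∎

Complete hosts with $n$ types of weight $m/n$, and hosts with $n$ disjoint edges and all weights $(\ell/n)^{1/r}$, give in the limit $n\to\infty$
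$$\lambda_r\left(\binom mr\right)\ge\sigma_m\quad(m\ge r),\qquad \lambda_r(\ell)\ge\sigma_\ell. \tag{3.1}$$

For the rest of this section $r=2$. The next lemma transfers results about hosts to all sampling limits.

**Lemma 3.2.** *For every consistent family $(P_t)$, there is a sequence of random hosts for which the law of $\Gamma_t$ converges to $P_t$ for every $t$.*

*Proof.* Draw a graph from $P_s$ and give each vertex weight $1/s$. Each type is present at time $t$ with probability $p=1-\mathrm e^{-t/s}$. Given that it is present, it occurs exactly once with probability $t\mathrm e^{-t/s}/(ps)$. Consistency gives $P_{ps}(F)\ge(ps/t)^{v(F)}P_t(F)$. Hence
$$\Pr(\Gamma_t=F)\ge \mathrm e^{-tv(F)/s}P_t(F)$$
for every core $F$. Since $P_t$ is a probability measure, letting $s\to\infty$ proves the claim. ∎

In [3], tightness comes from normalizing by the number of edges. Here the scale is prescribed, and tightness comes from extremality instead.

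**Lemma 3.3.** *If $\Pr(e(X_1)=\ell)\to\lambda_2(\ell)$ along a sequence of hosts, then the laws of $\Gamma_t$ are tight for every $t$.*

*Proof.* Write $\lambda=\lambda_2(\ell)$. Let $V_D$ be the set of types whose neighbors have total weight greater than $D$. Color the points red or blue with equal probability. If $X_1$ has a point with type in $V_D$, then with probability at least $1/2$ it has a red one. Counting the blue neighbors of that point gives
$$\Pr(e(X_1)=\ell,\ X_1\text{ meets }V_D)\le\varepsilon_D:=2\Pr(\operatorname{Poi}(D/2)\le\ell).$$
Let $X'_t$ consist of the points with types outside $V_D$. Then
$$\lambda-o(1)\le\varepsilon_D+\mathrm e^{-\mu(V_D)}\Pr(e(X_1')=\ell).$$
The last probability is at most $\lambda$, so $\limsup\mu(V_D)$ tends to $0$ as $D\to\infty$.

For large $D$, the same probability is eventually at least $\lambda/2$. If $e(X'_1)$ has mean $M$, its variance is at most $(1+2D)M$. Chebyshev's inequality therefore bounds $M$ in terms of $D$ and $\ell$. Tightness follows from $\Pr(e(X_t)>R)\le t\mu(V_D)+t^2M/R$. ∎

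**Theorem 3.4.** *The number $\lambda_2(\ell)$ is the maximum, over graphexes, of the probability of having $\ell$ edges at time $1$. Every maximizing sequence of hosts has a subsequence whose laws converge at all times to those of a mixture of maximizing graphexes.*

*Proof.* By Lemma 3.2, no graphex exceeds $\lambda_2(\ell)$. By Lemma 3.3, a maximizing sequence has a subsequence that converges at all integer times, and hence at all times by consistency. Theorem 2.3 represents the limit by a random graphex. Its average value is $\lambda_2(\ell)$, so almost every realization is maximizing. ∎

## 4. Crossing and smoothing

We return to general $r$ and fix a host. For later conditioning, we allow a fixed configuration $B$ to be present from the start.

Given a level $a$, call a point $z\in X$ *pivotal* if
$$e(B\cup X\setminus\{z\})<a\le e(B\cup X).$$
Let $\operatorname{piv}(X)$ be the number of pivotal points.

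**Lemma 4.1.** *Suppose $e(B)<a$, and let $T$ be the first time at which $e(B\cup X_t)\ge a$. For every $f\ge0$,*
$$\mathbb E[f(X_T);\,T<\infty]=\int_0^\infty\mathbb E[\operatorname{piv}(X_t)f(X_t)]\,\frac{dt}t .$$

*Proof.* Summing over the time and type of the arrival that causes the crossing, the left side equals
$$\int_0^\infty\sum_x\mu_x\,\mathbb E\big[f(X_t+x);\ e(B\cup X_t)<a\le e(B\cup X_t+x)\big]\,dt.$$
Now apply the Mecke formula. ∎

To compare such integrals with values at time $1$, we need a kernel. For an integer $n\ge1$, put $\rho_i=n!\,n^i/(n+i)!$ for $i\ge-n$, and define
$$\omega_n(\tau)=\sum_{i\ge1}\frac in\rho_i\,\tau^{i-1}\quad(0<\tau\le1),\qquad \omega_n(\tau)=\sum_{i=1}^n\frac in\rho_{-i}\,\tau^{-i-1}\quad(\tau\ge1).$$
At $\tau=1$ both sums telescope to $1$, because $\frac in\rho_i=\rho_{i-1}-\rho_i$, with $\rho_{-n-1}=0$. The function $\omega_n$ is strictly increasing on $(0,1]$. Since $\rho_i\le1$, we also have
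$$\omega_n(\tau)\le\min\Big\{1,\frac1{n(\tau-1)^2}\Big\},\qquad \omega_n(\tau)\le\tau^{-2}\ \text{ for }\tau\ge1. \tag{4.1}$$

Let $\phi(X)$ be the indicator that $e(B\cup X)=e(B)$. Let $J(X)$ be the number of $z\in X$ such that $\phi(X)=0$ and $\phi(X\setminus\{z\})=1$. These points lie in every new edge, so $J\le r$.

**Lemma 4.2.** *Suppose that $B$ has a nonisolated point whose type has positive weight. Let $v,n\ge1$ be integers and put $\theta=v/n$. Then*
$$\mathbb E\phi(X_1)\le\sigma_n\int_0^\infty t^v\,\mathbb E\Big[v\,\phi(X_t)+\omega_n(t^\theta)\,J(X_t)\Big(\frac{J(X_t)}\theta-1\Big)\Big]\frac{dt}t .$$

*Proof.* Put $g(t)=\mathbb E\phi(X_t)$. A second point of the type in the hypothesis creates an edge, so $g$ decays exponentially.

When $\phi(X)=1$, call a type $x$ *blocked* if $\phi(X+x)=0$, and let $N$ be the total weight of the blocked types. Consider the second difference
$$\phi(X+x+y)-\phi(X+x)-\phi(X+y)+\phi(X).$$
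It equals $1$ if $x$ and $y$ are both blocked. It equals $-1$ if neither is blocked but $\phi(X+x+y)=0$. In all other cases, including $\phi(X)=0$, it vanishes. Thus (2.1) and the Mecke formula give
$$-tg'(t)=t\,\mathbb E[\phi N]=\mathbb EJ,\qquad t^2g''(t)=t^2\,\mathbb E[\phi N^2]-\mathbb E[J(J-1)].$$

Set $\tau=t^\theta$ and $G(\tau)=\mathrm e^{n\tau}g(t)$. The chain rule gives
$$\tau^2\mathrm e^{-n\tau}G''(\tau)=\mathbb E\Big[\phi\cdot\Big(\frac{tN}\theta-n\tau\Big)^2\Big]-\frac{\mathbb E[J(J-\theta)]}{\theta^2}\ \ge\ -\frac{\mathbb E[J(J-\theta)]}{\theta^2}. \tag{4.2}$$

Let $\xi$ be the $n$th arrival time of a Poisson process of rate $n$. It has mean $1$ and density $\mathrm e^n\sigma_n\,n\tau^{n-1}\mathrm e^{-n\tau}$. Taylor's formula at $1$ gives
$$\mathbb EG(\xi)=G(1)+\int_0^\infty K(\tau)G''(\tau)\,d\tau, \tag{4.3}$$
where
$$K(\tau)=\begin{cases}\mathbb E(\tau-\xi)_+=\frac1n\mathbb E(\operatorname{Poi}(n\tau)-n)_+,&\tau\le1,\\[2pt] \mathbb E(\xi-\tau)_+=\frac1n\mathbb E(n-\operatorname{Poi}(n\tau))_+,&\tau\ge1.\end{cases}$$
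Expanding the Poisson expectations shows that
$$K(\tau)=\mathrm e^n\sigma_n\,\tau^{n+1}\mathrm e^{-n\tau}\omega_n(\tau).$$
All the integrals converge absolutely, since $N$ is bounded and $g$ decays exponentially. Inserting (4.2) into (4.3) gives
$$g(1)\le\sigma_n\int_0^\infty\tau^n\big(n\,g+\omega_n(\tau)\,\theta^{-2}\,\mathbb E[J(J-\theta)]\big)\frac{d\tau}\tau .$$
Finally, substitute $\tau^n=t^v$ and $d\tau/\tau=\theta\,dt/t$. ∎

We apply the lemma to each possible set of nonisolated points. Let $X^*$ be the multiset of types of those points of $X$ that are nonisolated in $B\cup X$. Let $S$ be a nonempty possible value of $X^*$, with multiplicities $n_x$, and regard it as a configuration. The Mecke formula gives
$$\Pr(X_t^*=S)=t^{|S|}\prod_x\frac{\mu_x^{n_x}}{n_x!}\cdot\Pr\big(e(B\cup S\cup X_t)=e(B\cup S)\big). \tag{4.4}$$

**Corollary 4.3.** *For every $B$, every level $a$, and all real $u\ge r$ and $\delta>0$,*
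$$\Pr\big(\operatorname{piv}(X_1)\ge\max\{u,\delta|X_1^*|\}\big)\le\delta^{-1}\sigma_{\lfloor u/r\rfloor}.$$

*Proof.* We may assume $e(B)<a$. The number of pivotal points depends only on $X^*$. For each value $S$ in the event, apply Lemma 4.2 to $B\cup S$ with $v=|S|$ and $n=\lfloor u/r\rfloor$. Then $\theta\ge r\ge J$, so the term involving $J$ is nonpositive. By (4.4),
$$\Pr(X_1^*=S)\le\delta^{-1}\sigma_n\int_0^\infty\operatorname{piv}(S)\Pr(X_t^*=S)\,\frac{dt}t.$$
Sum over $S$ and use Lemma 4.1 with $f=1$. ∎

Keeping the term involving $J$ gives the sharp form.

**Theorem 4.4.** *Let $H$ be a nonempty core with $v$ vertices, let $n\ge1$ be an integer, and put $\theta=v/n$. Then*
$$p_H(1)\le\sigma_n\bigg(v\,\nu(H)+\int_0^\infty\omega_n(t^\theta)\ \mathbb E\sum_{y\,:\,\Gamma_t\ominus y=H}\Big(\frac{j(y)}\theta-1\Big)\frac{dt}t\bigg).$$
*In particular, for every $t>0$,*
$$p_H(t)\le\sigma_{\lfloor v/r\rfloor}\,v\,\nu(H). \tag{4.5}$$

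*Proof.* Apply Lemma 4.2 to each multiset $S$ of $v$ types that spans $H$. Sum with the coefficients in (4.4), taking $B=\emptyset$ there. The first term becomes $v\nu(H)$.

By the Mecke formula, the second term becomes a sum of $J(J/\theta-1)$ over the subsets $S\subseteq X_t$ of size $v$ that span $H$. Here $J$ counts the nonisolated points $y\notin S$ lying in every edge not contained in $S$. For such a point $y$, the set $S$ is the vertex set of $\Gamma_t\ominus y$, and $J=j(y)$. Conversely, each $y$ with $\Gamma_t\ominus y=H$ arises from exactly one $S$. This proves the first inequality.

For (4.5), take $n=\lfloor v/r\rfloor$ and rescale the weights. ∎

In the remaining sections, $T$ is the first time at which $e(X_t)\ge\ell$, and
$$\alpha(F)=\Pr(T<\infty,\ \Gamma_T=F).$$
If $e(F)\ge\ell$, then Lemma 4.1 says that
$$\alpha(F)=\#\{x:\deg_F(x)>e(F)-\ell\}\cdot\nu(F). \tag{4.6}$$
In particular, $\alpha(H)=v(H)\nu(H)$ when $e(H)=\ell$. We write
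$$\gamma=\sum_{e(F)>\ell}\alpha(F)$$
for the probability that the process jumps over $\ell$.

## 5. Cliques and matchings are the extremal graphs

Let $r=2$, fix $\ell\geq1$, and put $m=m(\ell)$. Then $\ell\ge m$ and $\ell>\binom{m-1}2$, so every core with $\ell$ edges has at least $m$ vertices.

For such a core $H$, let $v=v(H)$ and $d=2m-v$. Let $b$ be the number of vertices of degree at least $2$, and let $c$ be the number of isolated edges. Write $H^+=H\sqcup K_2$.

In a graph, $j(y)=2$ exactly when $y$ is an end of an isolated edge. For $n\le v$, the terms with $j(y)=1$ in Theorem 4.4 are nonpositive. Therefore
$$p_H(1)\le\sigma_n\bigg(\alpha(H)+\frac{2(c+1)(2n-v)_+}v\int_0^\infty\omega_n(t^{v/n})\,p_{H^+}(t)\,\frac{dt}t\bigg). \tag{5.1}$$
On the other hand, (4.6) gives
$$\alpha(H^+)=b\,\nu(H^+). \tag{5.2}$$
So the graph $H^+$ that causes the error in (5.1) also causes jumps over $\ell$. The next lemma compares the two coefficients.

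**Lemma 5.1.** *If $d>0$, then $b\ge1$. Moreover, $2(c+1)d\le vb$, unless $\ell=4$ and $H$ is $K_{1,4}$ or $K_{1,3}\sqcup K_2$.*

*Proof.* If $b=0$, then $v=2\ell\ge2m$. So $b\ge1$, and hence $v\ge2c+3$. This settles the case $d\le b$. Assume from now on that $d\ge b+1$.

If $b=1$, then $v=\ell+c+1$, so $\ell\le2m-3-c$. The only possible triples $(m,\ell,c)$ are
$$(3,3,0),\quad(4,5,0),\quad(5,7,0),\quad(4,4,0),\quad(4,4,1).$$
In the first three cases $d=2$ and $v\ge4$, as required. The last two are the stated exceptions.

Now let $b\ge2$. If $c=0$, the claim follows from $d\le m\le v$. If $c\ge1$, then $2m=v+d\ge(b+2)+(b+1)$, so $b\le m-2$. Also $d+c\ge4$. Exactly $v-b-c$ edges contain a leaf, and so
$$\ell\le\binom b2+v-b-c=\binom{b-1}2-1+2m-d-c\le\binom{m-3}2+2m-5=\binom{m-1}2 .$$
This is a contradiction. ∎

**Lemma 5.2.** *There is a $\delta=\delta(\ell)>0$ such that every host satisfies*
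$$\Pr(e(X_1)=\ell)\le\sigma_m(1-\delta\gamma).$$

*Proof.* There are finitely many $H$, and the map $H\mapsto H^+$ is injective. It therefore suffices to find, for each $H$, a $\delta\in(0,1]$ independent of the host such that
$$p_H(1)\le\sigma_m\big(\alpha(H)+(1-\delta)\alpha(H^+)\big). \tag{5.3}$$
If $d\le0$, this follows from (5.1) with $n=m$.

Suppose that $d>0$. For $z\in(0,1)$, use $\omega_m\le z+(\omega_m-z)_+$ and apply (4.5) to $H^+$. This bounds the integral in (5.1) by $\kappa\,\nu(H^+)$, where
$$\kappa=z+(v+2)\,\sigma_{\lfloor v/2\rfloor+1}\,\frac mv\int_0^\infty(\omega_m(\tau)-z)_+\frac{d\tau}\tau .$$
As $z\uparrow1$, the interval $\{\omega_m>z\}$ shrinks to the point $1$, so the last integral is $o(1-z)$. We can thus make $\kappa<1$. Together with (5.2) and Lemma 5.1, this proves (5.3) except for the two exceptional graphs.

For those we have $m=4$. We need $\kappa<5/6$ when $H=K_{1,4}$, and $\kappa<3/4$ when $H=K_{1,3}\sqcup K_2$. The power series for $\omega_4$ has nonnegative coefficients with sum $1$. Hence, for $\tau\le1$,
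$$\omega_4(\tau)\le\tfrac15+\tfrac4{15}\tau+\tfrac8{15}\tau^2\le\max\{\tfrac12,\tau\}.$$
Take $z=1/2$. Using (4.1) for $\tau\ge1$, the integral in $\kappa$ is at most $\frac34(1-\log2)<0.231$. Since $\sigma_3<0.225$ and $\sigma_4<0.196$, the two values of $\kappa$ are at most
$$\tfrac12+7\cdot0.225\cdot\tfrac45\cdot0.231<0.792,\qquad \tfrac12+8\cdot0.196\cdot\tfrac23\cdot0.231<0.742.$$
Both are small enough. ∎

Equality leaves the process no room to jump, and this determines its structure.

**Lemma 5.3.** *Let $\ell\ge2$, and let $(P_t)$ be a consistent family with $P_1(e=\ell)=\sigma_m$. Then every $P_t$ is supported on cliques and matchings.*

*Proof.* Approximate $(P_t)$ by random hosts as in Lemma 3.2. Our inequalities are linear, so they hold for random hosts too. Lemma 5.2 gives $\gamma\to0$. By (5.2), $\nu(H^+)\to0$ for every $H$ with $\ell$ edges that is not a matching.

Put $u(H)=\ell$ if $H$ is the matching with $\ell$ edges, and $u(H)=v(H)$ otherwise. Then $u(H)\ge m$, and (5.1) with $n=u(H)$ gives
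$$p_H(1)\le\sigma_{u(H)}\alpha(H)+o(1).$$
Call $H$ *critical* if it has $\ell$ edges and $u(H)=m$. Since $\sigma_n$ is strictly decreasing, $\Gamma_T$ is critical with probability tending to $1$.

Let $\mathcal S$ be the union of the supports of the $P_t$. Given $\Gamma_t$, all orders of arrival of its vertices are equally likely. It follows that:

$(*)$ If $F\in\mathcal S$ has at least $\ell$ edges, then in every ordering of its vertices, the first initial segment with at least $\ell$ edges has a critical core.

Each nonempty $F\in\mathcal S$ is an induced subgraph of arbitrarily large graphs $F'\in\mathcal S$. Indeed, $P_t$ is the $(t/s)$-sampling of $P_s$, and graphs with at most $R$ vertices contribute at most $Rt/s$ to $P_t(F)$.

Suppose that $F$ is not a matching. Then it has an induced subgraph $Q$ equal to $K_{1,2}$ or $K_3$. By $(*)$, the graphs $F'$ contain no induced $K_{1,\ell}$. They also contain no induced $Q\sqcup(\ell-2)K_2$. For $Q=K_{1,2}$, that graph has $\ell$ edges and is not critical. For $Q=K_3$, placing the triangle after the $\ell-2$ edges produces a jump over $\ell$.

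The second exclusion forces the maximum degree of $F'$ to tend to infinity with its size. The first exclusion and Ramsey's theorem then give arbitrarily large cliques in $F'$. By $(*)$, some clique is critical. Thus $\ell=\binom m2$ with $m\ge3$, and every critical graph is $K_m$ or a matching.

Neither of these contains an induced $K_{1,2}$. By $(*)$, neither does $F'$, so $F'$ is a disjoint union of cliques. If it had two components, it would contain an induced $K_2\sqcup K_m$. Placing the $K_2$ first would produce a jump from $\binom{m-1}2+1<\ell$ edges to $\ell+1$. Hence $F'$ is a clique, and so is $F$. ∎

**Theorem 5.4.** *For every $\ell\ge1$,*
$$\lim_{k\to\infty}\operatorname{ind}_2(k,\ell)\le\sigma_{m(\ell)},$$
*with equality if and only if $\ell\le4$ or $\ell$ is triangular. In the equality cases with $\ell\ge2$, the maximizing consistent families are exactly those generated by:*

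1. *$\mathcal M_\ell$, if $\ell\in\{2,4\}$;*
2. *mixtures of $\mathcal M_3$ and $\mathcal C_3$, if $\ell=3$;*
3. *$\mathcal C_m$, if $\ell=\binom m2$ with $m\ge4$.*

*Proof.* The bound follows from Lemmas 3.1 and 5.2. In the listed cases it is attained, by (3.1).

Conversely, suppose that equality holds and $\ell\ge2$. A maximizing family $(P_t)$ exists by Theorem 3.4, and Lemma 5.3 applies to every such family. So a sample from $P_s$ is a clique with $N$ vertices or a matching with $N$ edges. Put $z=N/s$ in the first case and $z=N/s^2$ in the second.

By the Poisson approximation to the binomial distribution, the $(t/s)$-sampling of this graph is within total variation distance $t/s$ of the law of $\mathcal C_z$ or $\mathcal M_z$ at time $t$. The variables $z$ are tight as $s\to\infty$, because $P_1$ is a law on finite graphs. Passing to a subsequence shows that $(P_t)$ is a mixture of the families generated by the $\mathcal C_z$ and the $\mathcal M_z$.

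Each of these has $\ell$ edges at time $1$ with probability at most $\sigma_m$. For $\mathcal C_z$, equality holds exactly when $\ell=\binom m2$ and $z=m$. For $\mathcal M_z$, it holds exactly when $z=\ell=m$. Finally, $\ell=m(\ell)$ if and only if $\ell\le4$. ∎

By Theorem 3.4, in cases 1 and 3 every asymptotically extremal sequence of hosts converges at all times to the stated graphex.

## 6. Large cliques are extremal in every uniformity

Two new difficulties appear when $r\ge3$. A pair of vertices can now create any number of edges at once. Also, a core with many vertices of low degree can contribute more error than the jumps pay for directly. We handle the first difficulty by looking backward in time, and the second by showing that such cores are unlikely.

Fix $r\ge3$, and suppose that $\binom{m-1}r<\ell\le\binom mr$. Asymptotic notation refers to $m\to\infty$ and is uniform in $\ell$ and in the host. We assume throughout that $m$ is large. We may also assume that the host has an edge whose types all have positive weight, so that $T<\infty$. Put
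$$\eta=\frac1{10r},\qquad C=r\Big(\frac{17}\eta\Big)^2,\qquad D=\big((r+1)Cm\big)^{r-2},\qquad D'=m^{r-5/4}.$$
Note that $D=o(D')$. Call a vertex of a core *light* if its degree is at most $D$, and *heavy* if its degree is at least $D'$.

Every core with $\ell$ edges has at least $m$ vertices. We divide these cores into three classes:

- $\mathcal H_1$: at most $Cm$ vertices, of which at most $4\eta m$ are light;
- $\mathcal H_2$: at most $Cm$ vertices, of which more than $4\eta m$ are light;
- $\mathcal H_3$: more than $Cm$ vertices.

In the first two classes, at most $CmD'=o(m^r)$ edges contain a vertex that is not heavy. So there are at least $(1-\eta)m$ heavy vertices.

Let $\mathcal B$ be the event that $e(\Gamma_T)>\ell$ or $v(\Gamma_T)>(1+\eta)m$, and put $\beta=\Pr(\mathcal B)\ge\gamma$. To obtain an exact result, we bound every error by a small multiple of $\beta$.

**Lemma 6.1.** *We have $\Pr(\Gamma_1\in\mathcal H_1)\le\sigma_m\big(1-\eta\beta/4+o(\beta)\big)$.*

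*Proof.* For a core $F$, let $Y(F)$ be the set of vertices $y$ with $j(y)\ge2$ and $F\ominus y\in\mathcal H_1$. All of these have degree $e(F)-\ell$. Put $\omega(t)=\min\{1,\,1/(m(t-1)^2)\}$. Theorem 4.4 with $n=v(H)$, together with (4.1), gives
$$\Pr(\Gamma_1\in\mathcal H_1)\le\sum_{H\in\mathcal H_1}\sigma_{v(H)}\alpha(H)+\sigma_m\sum_F(r-1)|Y(F)|\int_0^\infty\omega(t)\,p_F(t)\,\frac{dt}t . \tag{6.1}$$
Since $(1+\eta)^{-1/2}<1-\eta/4$, the first sum is at most
$$\sigma_m\big(1-\beta+(1-\eta/4)(\beta-\gamma)\big).$$
It suffices to bound the sum over $F$ by $\gamma/2+o(\beta)$. For each $F$ with $Y(F)\ne\emptyset$, fix $y\in Y(F)$ and put $H=F\ominus y$.

*Case 1: $e(F)-\ell\le D$.* A member of $Y(F)$ that lies in $H$ is light in $H$. A member outside $H$ lies only in edges through $y$ and has the same degree as $y$, so it lies in exactly the same edges as $y$. Thus $|Y(F)|\le4\eta m+r$.

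Every heavy vertex of $H$ is counted in (4.6), so $\alpha(F)\ge(1-\eta)m\,\nu(F)$. By the choice of $\eta$,
$$(r-1)|Y(F)|\,\nu(F)\le\alpha(F)/2.$$
These cores therefore contribute at most $\gamma/2$.

*Case 2: $e(F)-\ell>D$.* The edges through $y$ all contain a fixed pair of vertices, so there are at most $v(F)^{r-2}$ of them. Hence $v(F)>(r+1)Cm$. If $Y(F)$ had $r+1$ members, some vertex would lie outside all the corresponding cores $F\ominus y'$. An edge through that vertex would contain all $r+1$ members, which is impossible. So $|Y(F)|\le r$.

Let $q(t)$ be the probability that $\Gamma_t$ is a core of this kind. Condition on such an outcome, and fix an edge $f$ through $y$. Consider the event that the last vertex of $V(H)\cup f$ to arrive is a heavy vertex $x$ of $H$, and that $y$ arrives after time $t/2$.

The last arrival time $s$ is independent of the order of arrival, and it exceeds $3t/4$ with probability at least $1/2$. Given $s$ and $x$, the arrival time of $y$ is uniform on $[0,s]$. So the event has probability at least
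$$\frac{(1-\eta)m}{Cm+r}\cdot\frac12\cdot\frac13\ge\frac1{7C}.$$

On this event, $t/2<T\le s\le t$, because both $x$ and $y$ are absent at time $t/2$. If $T=s$, then $\Gamma_T$ contains $H$ and $f$, so it has more than $\ell$ edges. If $T<s$, then $\Gamma_T$ lacks at least $D'$ edges of $H$. It must then have at least $D'$ edges through $y$, so $v(\Gamma_T)^{r-2}\ge D'$. Either way, $\mathcal B$ occurs. Therefore
$$q(t)\le7C\,\Pr(\mathcal B,\ t/2<T\le t).$$
Both $\sup_tq(t)$ and $\int q(t)\,dt/t$ are thus at most $7C\beta$. Splitting the integral at $|t-1|=m^{-1/4}$ gives
$$\int_0^\infty\omega(t)\,q(t)\,\frac{dt}t=O(m^{-1/4}\beta).$$
So these cores contribute $o(\beta)$. ∎

For a core in $\mathcal H_2$, the edge count must be correct on two separate scales. The heavy vertices must bring it close to $\ell$, and the light vertices must then make it exact. Each requirement has its own cost.

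**Lemma 6.2.** *We have $\Pr(\Gamma_1\in\mathcal H_2)=o(\sigma_m\beta)$.*

*Proof.* Put $\varepsilon=\eta^2$. Assign the points of $X_1$ independently to sets $U$, $U'$ and $Z$, with probabilities $1-\varepsilon$, $\varepsilon-m^{-1/2}$ and $m^{-1/2}$. Call a type *thin* if adding one point of that type to $U$ creates at most $D$ edges. Let $Z_0$ be the set of points of $Z$ with thin types, and put $X'=U'\cup(Z\setminus Z_0)$. Given $U$, the sets $X'$ and $Z_0$ are independent Poisson configurations.

Condition on $X_1$, and suppose that its core $H$ lies in $\mathcal H_2$. We claim that with probability at least $1/2$ all of the following hold.

1. The set $Z_0$ contains at least $\eta\sqrt m$ vertices of $H$.
2. We have $e(U)<\ell$ and $v(U)>(1+\eta)m$.
3. We have $e(U\cup X')\ge\ell-D'/4$.
4. At least $\varepsilon m/2$ points of $X'$ have degree at least $D'/2$ in $U\cup X'$.

Every light vertex assigned to $Z$ belongs to $Z_0$. So property 1 holds with probability $1-o(1)$, and it implies $e(U)<\ell$.

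Next, $v(H)\ge(1+3\eta)m$. Each vertex of $H$ fails to be a nonisolated vertex of $U$ with probability at most $r\varepsilon=\eta/10$. By Markov's inequality, with probability at least $0.9$,
$$v(U)\ge(1-\eta)(1+3\eta)m>(1+\eta)m.$$

For properties 3 and 4, let $z$ be a vertex of degree $d$ in $H$. Let $d_U(z)$ count the edges through $z$ whose other vertices all lie in $U$. This count is independent of the assignment of $z$, and its mean is at least $3d/4$. Each pair of vertices of $H$ lies in at most $D$ edges, so its variance is at most $rdD$. Hence
$$\Pr(d_U(z)<d/2)\le16rD/d. \tag{6.2}$$
If $z\in Z_0$, then $d_U(z)\le D$. It follows that
$$\Pr(z\in Z_0)\le16rD/(d\sqrt m),$$
the case $d\le2D$ being trivial. The expected number of edges meeting $Z_0$ is therefore $O(D\sqrt m)=o(D')$. So property 3 holds with probability $1-o(1)$.

With probability $1-o(1)$, the set $U'$ contains at least $3\varepsilon m/4$ heavy vertices. By (6.2), the expected number of heavy vertices with $d_U(z)<D'/2$ is $o(m)$. So property 4 also holds with probability $1-o(1)$, and the claim follows.

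We now remove the conditioning and expose $U$, $X'$ and $Z_0$ in turn. We bound the probability that $\Gamma_1\in\mathcal H_2$ and that all four properties hold.

First, $U$ has the law of $X_{1-\varepsilon}$, and property 2 for $X_{1-\varepsilon}$ implies $\mathcal B$. So property 2 has probability at most $\beta$.

Second, take $U$ as the fixed configuration and $\ell-D'/4$ as the level. On our event, $X'$ has at least $\varepsilon m/2$ pivotal points and at most $Cm$ nonisolated points. By Corollary 4.3, the conditional probability of this is at most
$$(2C/\varepsilon)\,\sigma_{\lfloor\varepsilon m/(2r)\rfloor}=O(\sigma_m).$$

Third, take $U\cup X'$ as the fixed configuration and $\ell$ as the level. On our event, $Z_0$ has at least $\eta\sqrt m$ nonisolated points, and all of them are pivotal. By Corollary 4.3, the conditional probability of this is $o(1)$.

The product of these three bounds is at least $\frac12\Pr(\Gamma_1\in\mathcal H_2)$. ∎

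**Theorem 6.3.** *For every $r\ge2$ there is an $m_0(r)$ such that, for all $m\ge m_0(r)$ and all $\ell>\binom{m-1}r$,*
$$\lim_{k\to\infty}\operatorname{ind}_r(k,\ell)\le\frac{m^m}{\mathrm e^m\,m!}.$$
*Equality holds when $\ell=\binom mr$.*

*Proof.* The case $r=2$ follows from Theorem 5.4, so let $r\ge3$. Since $\sigma_m$ is decreasing, we may assume $\ell\le\binom mr$. By (4.5), (4.6) and the choice of $C$,
$$\Pr(\Gamma_1\in\mathcal H_3)\le\sigma_{\lfloor Cm/r\rfloor}\sum_{H\in\mathcal H_3}\alpha(H)\le\frac\eta{16}\,\sigma_m\beta .$$
Adding the bounds of Lemmas 6.1 and 6.2, we find that for large $m$ every host satisfies
$$\Pr(e(X_1)=\ell)\le\sigma_m(1-\eta\beta/8)\le\sigma_m.$$
Lemma 3.1 and (3.1) complete the proof. ∎

This proves (1.1), and (1.2) follows by Stirling's formula.

**Remark 6.4.** The theorem fails for $m=r+1$ when $r$ is large. Let $N\sim\operatorname{Poi}(r/2)$. Take $\lfloor1/\Pr(N\ge r)\rfloor$ disjoint complete hosts, each with total weight $r/2$ spread evenly over very many types. As $r\to\infty$, the probability that exactly one of them produces an edge tends to $1/\mathrm e$, and $\Pr(N=r+1\mid N\ge r)\to1/4$. Hence $\lambda_r(r+1)\ge1/(4\mathrm e)-o(1)$, whereas $\sigma_{r+1}\to0$.
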